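\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\wf}{\mathfrak{w}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\ks}{\mathsf{k}}
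\DeclareMathOperator{\sgn}{sgn}

\title[GSQG fronts without weights]{Global solutions of GSQG front equations\\ without weighted norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and the linear decay rate $t^{-1/2}$ for generalized surface quasi-geostrophic (GSQG) fronts with $1<\alpha<2$ under a translation-invariant smallness condition. It suffices, for example, that the initial slope is small in $W^{3,1}(\R)$. Earlier global results required the perturbation to be concentrated near one point, in the sense of a weighted norm. Our class consists of all absolutely summable superpositions of translates of such perturbations, with Sobolev regularity $s>3$. The decay estimate fails if $s<3$, or if $L^1$ is replaced by $L^q$ with $q>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalized surface quasi-geostrophic (GSQG) equations
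\[
\theta_t+\mathbf u\cdot\nabla\theta=0,\qquad \mathbf u=\nabla^\perp(-\Delta)^{-\alpha/2}\theta,\qquad 0<\alpha\le 2,
\]
are a family of active scalar equations in the plane that includes the SQG equation ($\alpha=1$) and the Euler equations ($\alpha=2$). A solution with only two values is determined by the curve across which it jumps. It is called a patch if this curve is closed and a front if it is unbounded. For the local theory of patches, see \cite{Gan08,CS26} and the references there.

We study fronts $y=\vp(x,t)$ with $1<\alpha<2$, and we write $\gamma=2-\alpha\in(0,1)$. Once the jump in $\theta$ is normalized, the front satisfies \cite{HS18,HSZ20}
\begin{equation}\label{front}
\vp_t=A|\px|^{\gamma-1}\vp_x+\int_\R[\vp_x(x)-\vp_x(x+\zeta)]\bigg\{\frac1{|\zeta|^\gamma}-\frac1{(\zeta^2+[\vp(x)-\vp(x+\zeta)]^2)^{\gamma/2}}\bigg\}\dd\zeta,
\end{equation}
where $A=2\sin(\pi\alpha/2)\Gamma(\alpha-1)>0$. This is a quasilinear dispersive equation with a cubic nonlinearity.

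Global solutions near a planar front were constructed by C\'ordoba, G\'omez-Serrano and Ionescu \cite{CGI19} for $0<\alpha<1$, and by Hunter, Shu and Zhang for $\alpha=1$ \cite{HSZ21} and $1<\alpha<2$ \cite{HSZ20}. The hypothesis in \cite{HSZ20} is that $\|\vp_0\|_{H^{1200}}+\|x\vp_0'\|_{H^8}$ is small. The strongest result known to us is that of Ai and Avadanei \cite{AA26}. They obtain global existence, decay and modified scattering when
\begin{equation}\label{AAnorm}
\|\vp_0\|_{\dot H^{s_0}\cap\dot H^s}+\|x\vp_0'\|_{L^2}
\end{equation}
is small, with the stated range $s_0<1$, $s>2+\gamma$. In the opposite direction, self-similar fronts that form a corner exist for $0<\alpha<1/4$ \cite{GP26}.

Each of these global theorems assumes that a weighted norm is small. They do not cover two bumps of a fixed small size if the bumps are far enough apart. Ifrim and Tataru have developed a global theory without localization for classes of one-dimensional cubic equations \cite{IT22a,IT24}. It requires a defocusing nonlinearity, and gives a finite lifespan bound in the focusing case \cite{IT22b}. Equation \eqref{front} has the focusing sign, since its cubic term raises the frequency of a wave train and its dispersion relation is concave.

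Our main result, Theorem~\ref{main}, removes the need for a single center. It gives global existence and $t^{-1/2}$ decay whenever the initial slope has a decomposition
\begin{equation}\label{hyp}
\vp_0'=\sum_j h_j,\qquad \sum_j\big(\|h_j\|_{H^{s-1}}+\|(x-y_j)h_j\|_{L^2}\big)\le\ve,\qquad s>3,
\end{equation}
with arbitrary centers $y_j\in\R$. In particular, it applies if $\|\vp_0'\|_{W^{3,1}}$ is small. The case of one term contains the global existence theorem of \cite{HSZ20}, and that of \cite{AA26} for $1<\alpha<2$ and $s>3$.

Proposition~\ref{optimal} shows that the decay estimate is false if $L^1$ is replaced by $L^q$ with $q>1$. It is also false for $s<3$, even in the norm \eqref{AAnorm}. Thus, for $\gamma<1$, the decay statement in Theorem~1.4 of the arXiv version of \cite{AA26} needs the additional restriction $s\ge3$. These obstructions concern decay. We do not decide whether smallness in $H^s$ alone, or in a scale-invariant norm such as $\|\vp_0''\|_{L^1}$, implies global existence, and we do not derive an asymptotic formula.

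No scaling vector field is available under \eqref{hyp}. Instead, we write the profile of the solution as a sum of atoms, each localized at the wave-packet scale $t^{1/2}$. Nearby atoms change only the phases of other atoms, and distant atoms interact nonresonantly. A pair of atoms therefore makes a significant error only while its separation is comparable to $t^{1/2}$. This happens once for each pair, so the errors can be summed over all time. The counting is in the spirit of Glimm's interaction functional \cite{Gli65}.

Several tools are borrowed. Tangent-angle and constant-speed formulations go back to \cite{HLS94,Gan08}, and energy estimates with our balance of derivatives were proved by other means in \cite{AA26}. We use normal forms \cite{Sha85}, resonance decompositions \cite{GMS09}, phase corrections and a $Z$-norm bootstrap \cite{HN98,IP15,HSZ20}, and the wave-packet scale of \cite{IT15}. Summation over intervals replaces weights in the local theory of \cite{MMT12}. Our space $X_R$ is a rescaled Fourier image of Sj\"ostrand's algebra \cite{Sjo94}.

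Section~\ref{sec:prelim} introduces the function spaces. Section~\ref{sec:arc} rewrites the equation in arclength, and Section~\ref{sec:energy} proves energy estimates. Section~\ref{sec:global} states the theorem and reduces it to two estimates, which are proved in Sections~\ref{sec:red}--\ref{sec:disp}. The appendices contain the derivation of the arclength equation and the proof of optimality.

\section{Preliminaries}\label{sec:prelim}

We normalize the Fourier transform by $h(x)=\int\hat h(\xi)e^{i\xi x}\dd\xi$ and write
\[
D=-i\px,\qquad \omega(\xi)=A\xi|\xi|^{\gamma-1},\qquad S(t)=e^{it\omega(D)},\qquad \jb{\xi}=\max\{1,|\xi|\}.
\]
Note that $S(t)xS(-t)=x+t\omega'(D)$. The letters $\lambda,\nu$ denote elements of $2^\Z$, and $h=\sum h_\lambda$, $h_\lambda=P_\lambda h$, is a Littlewood--Paley decomposition with $\hat h_\lambda$ supported in $\lambda/2\le|\xi|\le2\lambda$. We fix a smooth even function $\chi$ that equals $1$ on $[-1/8,1/8]$ and is supported in $[-1/4,1/4]$. An operator norm without a subscript is taken on $L^2$. Implicit constants may depend on $\alpha$ and $s$.

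\subsection{Function spaces}
Taking infima over all countable decompositions $h=\sum h_j$ and all centers $y_j\in\R$, define
\[
\|h\|_{\Hc^s}=\inf\sum_j\big(\|h_j\|_{H^s}+\|(x-y_j)h_j\|_{L^2}\big),\qquad
\|h\|_{E_r}=\inf\sum_j\big(\|h_j\|_{L^2}+r^{-1}\|(x-y_j)h_j\|_{L^2}\big).
\]
The $E_r$-norm is translation invariant, and $\|gh\|_{E_r}\le\|g\|_{L^\infty}\|h\|_{E_r}$. Moreover,
\begin{equation}\label{Er}
\|h\|_{L^1}\lesssim r^{1/2}\|h\|_{E_r},\qquad
\|h\|_{E_r}\lesssim\Big(1+\frac{r'}r\Big)^{1/2}\|h\|_{E_{r'}},\qquad
\|\Lc\|_{E_r\to E_r}\le\|\Lc\|+\frac{\|[x,\Lc]\|}r .
\end{equation}
For the first two bounds, cut each $h_j$ into pieces on intervals of length $r$ and use the Cauchy--Schwarz inequality. The third follows from the definition.

Let $\psi\in C_c^\infty(\R)$ satisfy $\sum_{j\in\Z}\psi(x-j)=1$. For a length $R$ and a center $y$, define
\[
\|h\|_{X_R}=\sum_{j\in\Z}\big\|\mathcal F[\psi(x/R-j)h]\big\|_{L^\infty},\qquad
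\|h\|_{y,N}=\sum_{k=0}^NR^{-k}\|\partial_\xi^k(e^{iy\xi}\hat h)\|_{L^\infty}.
\]

\begin{lemma}\label{Xlem}
(i) We have $\|h\|_{X_R}\lesssim\|h\|_{L^1}$ and $\|h\|_{X_R}\lesssim\|h\|_{y,2}$.

(ii) Every $h\in X_R$ is a sum $\sum h_j$ with $\sum\|h_j\|_{jR,N}\lesssim_N\|h\|_{X_R}$.

(iii) If $\hat h$ is supported in a fixed compact subset of $\R\setminus\{0\}$ and $\jb t\approx R^2$, then $\|S(t)h\|_{L^\infty}\lesssim R^{-1}\|h\|_{X_R}$.
\end{lemma}

\begin{proof}
The first bound in (i) is clear. Two integrations by parts in frequency bound the $j$th term of the $X_R$-norm by $\jb{j-y/R}^{-2}\|h\|_{y,2}$, which gives the second. For (ii), apply Bernstein's inequality to the Fourier transform of $h_j=\psi(x/R-j)h$.

By (ii), it suffices in (iii) to estimate $\int e^{i(x\xi+t\omega(\xi))}g\dd\xi$, where $g$ is supported in a compact interval not containing $0$ and $|g^{(k)}|\le R^k$ for $k\le2$. Let $\xi_0$ minimize $|x+t\omega'|$ on this interval. The set $|\xi-\xi_0|\le1/R$ contributes $O(1/R)$. On the rest, two integrations by parts gain the factor $(R|\xi-\xi_0|)^{-2}$.
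\end{proof}

By (i) and (ii), translations are uniformly bounded on $X_R$, comparable values of $R$ give equivalent norms, and $m(D)$ is bounded on $X_R$ if $|m^{(k)}|\lesssim R^k$ for $k\le2$.

\subsection{Fourier multipliers}
We write
\[
M[m](h_1,\dots,h_n)=\int_{\R^n}e^{ix(\xi_1+\dots+\xi_n)}m(\xi_1,\dots,\xi_n)\prod_j\hat h_j(\xi_j)\dd\xi_j .
\]
The $S^\infty$-norm of $m$ on a set is the infimum of the masses of the measures whose Fourier transforms equal $m$ there. It is submultiplicative and does not increase under linear substitutions. It is $O(1)$ for a function that is bounded and smooth on the scales of the sides of a box. Since $M[m]$ is a superposition of products of translates,
\begin{equation}\label{multi}
\|M[m](h_1,\dots,h_n)\|_E\le\|m\|_{S^\infty}\|h_j\|_E\prod_{i\ne j}\|h_i\|_{L^\infty}\qquad\text{for $E=L^q$ or $E_r$}.
\end{equation}
Here it is enough to take the $S^\infty$-norm on the product of the Fourier supports. A dyadic block is a set of the form $\{|\xi_j|\approx\nu_j\}$.

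\section{Arclength formulation of the equation}\label{sec:arc}

Let $u$ be the angle between the front and the horizontal, regarded as a function of arclength, which we again denote by $x$. We show in Appendix~\ref{app:arc} that
\begin{equation}\label{ueq}
u_t+bu_x=i\omega(D)u+F,\qquad b_x=G,\qquad b(-\infty,t)=0.
\end{equation}
Here, with $\Delta_r=u(x+r\zeta)-u(x)$ and $\mathrm d\mf=\gamma|\zeta|^{-1-\gamma}\sgn\zeta\dd\zeta$,
\[
F=\int_\R(K\sin\Delta_1-\Delta_1)\dd\mf,\qquad G=\int_\R(K\cos\Delta_1-1)\dd\mf,\qquad
K=\frac{\int_0^1\cos\Delta_r\dd r}{\big|\int_0^1e^{i\Delta_r}\dd r\big|^{2+\gamma}}.
\]
For small $u$ we expand $F=F_3+F_5+\cdots$ and $G=G_2+G_4+\cdots$. The term of degree $n$ has the form
\begin{equation}\label{degn}
\int_\R\int_{[0,1]^n}\Delta_{r_1}\cdots\Delta_{r_n}\dd\mu_n(r)\dd\mf,
\end{equation}
where $\mu_n$ is a real measure of mass at most $C^n$. Using a bar for the average over $r\in[0,1]$, we have
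\begin{equation}\label{F3}
F_3=\int_\R\Big[-\frac16\Delta_1^3+\frac{1+\gamma}2\Delta_1\overline{\Delta^2}-\frac{2+\gamma}2\Delta_1(\overline\Delta)^2\Big]\dd\mf,\qquad
G_2=-\frac{2+\gamma}2\int_\R(\overline\Delta)^2\dd\mf .
\end{equation}
In $G_2$, the terms $-\frac12\Delta_1^2$ and $\frac{1+\gamma}2\overline{\Delta^2}$ have cancelled after a rescaling of $\zeta$. We split $b=b_2+b_{\ge4}$ and $F=F_3+F_{\ge5}$ by degree.

\begin{lemma}\label{symbols}
We have $F_3=M[i\fs](u,u,u)$ and $b_2=M[\bs](u,u)$ with real, symmetric, homogeneous symbols. On a dyadic block with $\nu_1\le\nu_2\le\nu_3$, restricted in the case of $\fs$ to $|\xi_1+\xi_2+\xi_3|\approx1$,
\[
\|\fs\|_{S^\infty}\lesssim\nu_1^\gamma,\qquad\|\nabla\fs\|_{S^\infty}\lesssim\min\{\nu_1,1\}^{\gamma-1},\qquad
\|\bs\|_{S^\infty}+\nu_1\|\nabla\bs\|_{S^\infty}\lesssim\nu_1^\gamma\nu_2^{-1}.
\]
\end{lemma}

\begin{proof}
The factor $e^{ir\zeta\xi_1}-1$ has norm $O(\min\{1,\nu_1|\zeta|\})$, so the symbols of $F_3$ and $G_2$ have norm $O(\nu_1^\gamma)$. Since $\int(e^{i\zeta\xi}-1)\dd\mf=i\omega(\xi)$, the symbol of \eqref{degn} is
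\[
i\sum_{\mathcal S\subset\{1,\dots,n\}}(-1)^{n-|\mathcal S|}\int\omega\Big(\sum_{j\in\mathcal S}r_j\xi_j\Big)\dd\mu_n .
\]
Thus the symbols in \eqref{F3} are linear combinations of the values of
\[
\Omega(k_0,k_1,k_2)=\int_0^1\!\!\int_0^1\omega(k_0+r_1k_1+r_2k_2)\dd r_1\dd r_2
\]
at sums $k_0,k_1,k_2$ over disjoint, possibly empty, groups of the $\xi_j$.

The function $\omega$ is locally in $S^\infty$, by a dyadic decomposition. It follows that $\nabla\Omega$ is locally in $S^\infty$ away from the origin: integrate by parts in $r_i$ near a point with $k_i\ne0$, $i=1,2$, and note that $\Omega$ is smooth near the remaining points. By homogeneity and dyadic summation, $\|\nabla\Omega\|_{S^\infty}\lesssim\nu^{\gamma-1}$ on $\{|k|\ge\nu\}$.

This bounds every term of $\nabla\fs$ except those whose only nonempty group is a pair. Those terms are multiples of $\omega(\xi_i+\xi_j)$. After symmetrization, their coefficient is $\frac16-\frac13\cdot\frac{1+\gamma}2\int_0^1r^\gamma\dd r=0$.

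The symbol of $G_2$ is $i(\xi_1+\xi_2)\bs$, so the bounds for $\bs$ follow when $\nu_1\ll\nu_2$. If $\nu_1\approx\nu_2$, we evaluate the integrals. This shows that $\bs$ is a multiple of $|\xi_1+\xi_2|^{1+\gamma}/(\xi_1\xi_2)$ plus a function that is homogeneous of degree $\gamma-1$ and smooth off the axes. Both satisfy the stated bounds.
\end{proof}

The nonlinear terms are controlled by
\[
B=\sum_\nu\jb\nu^{\gamma/2}\|u_\nu\|_{L^\infty},\qquad B_0=\sum_\nu\nu^{(\gamma-1)/2}\|u_\nu\|_{L^\infty}.
\]

\begin{proposition}\label{LPeq}
If $B$ is sufficiently small, then
\begin{equation}\label{ulam}
(\partial_t+b\px-i\omega(D))u_\lambda=P_\lambda F-[P_\lambda,b]u_x=\sum_\nu\Rc_{\lambda\nu}u_\nu,
\end{equation}
where the linear operators $\Rc_{\lambda\nu}$, which depend on $u$, have norm $O(B^2\Gamma_{\lambda\nu})$ on every $L^q$ and $E_r$, with
\[
\Gamma_{\lambda\nu}=(\nu/\lambda)^s\quad\text{if $\nu\le\lambda$},\qquad\Gamma_{\lambda\nu}=(\jb\nu/\jb\lambda)^{\gamma/2}\quad\text{if $\nu\ge\lambda$}.
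\]
The contributions of $F_{\ge5}$ and $b_{\ge4}$ have norm $O(B^4\Gamma_{\lambda\nu})$. In addition, $\|F\|_{L^2}\lesssim B^2\|u\|_{L^2}$ and
\begin{equation}\label{bbounds}
\|b_x\|_{L^\infty}\lesssim B^2,\quad\|\px b_{\ge4}\|_{L^\infty}\lesssim B^4,\quad\|b_2\|_{L^\infty}\lesssim B_0^2,\quad\|b_{\ge4}\|_{L^\infty}\lesssim B^2\|u\|_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
The differences $\Delta_r$ of $u$ and of its frequency truncations are bounded by a multiple of $\varpi(\zeta)=\sum_\nu\min\{1,\nu|\zeta|\}\|u_\nu\|_{L^\infty}$, and
\[
\varpi\le B,\qquad\int\varpi^2\,|\mathrm d\mf|\lesssim B^2,\qquad\int\varpi\min\{1,\nu|\zeta|\}\,|\mathrm d\mf|\lesssim B\nu^{\gamma/2}.
\]
This gives the bounds for $F$, $b_x$ and $\px b_{\ge4}$. Placing two factors in $L^2$ bounds $\|\px b_{\ge4}\|_{L^1}$, and hence $b_{\ge4}$. The bound for $b_2$ follows from Lemma~\ref{symbols}.

Next, split \eqref{degn} according to its highest input frequency $\nu$, and regard each piece as a linear operator applied to one factor $u_\nu$. The norm of this operator is $O(C^nB^{n-1})$ for $n\ge3$ and $O(B\nu^{\gamma/2})$ for $n=2$. Its output has frequency at most $2n\nu$, so it reaches frequency $\lambda$ only if $n\gtrsim\lambda/\nu$. Summing over $n$ gives the required form for $P_\lambda F$.

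The kernel of $[P_\lambda,b]\px$ is bounded by $\|b_x\|_{L^\infty}$ times a convolution kernel of mass $O(1)$. This handles $[P_\lambda,b]\px u_\nu$ for $\nu\ge\lambda/8$. What remains is $P_\lambda(b\,\px u_{<\lambda/8})$, in which only frequencies comparable to $\lambda$ of $b=\px^{-1}G$ contribute. Here we use the splitting of $G$ and $\|\px u_{<\lambda/8}\|_{L^\infty}\lesssim\lambda\jb\lambda^{-\gamma/2}B$.
\end{proof}

\section{Localized energy estimates}\label{sec:energy}

From now on the initial time is $t=1$. Let $s>3$. We fix $\delta>0$, sufficiently small in terms of $\alpha$ and $s$, and set $\delta_0=\gamma\delta/4$. Define
\[
r_\lambda(t)=t\lambda^{\gamma-1}+\lambda^{s-1}+\lambda^{-1},\qquad
w_\lambda=\lambda^{s-1}\ \text{ if $\lambda\ge1$},\qquad w_\lambda=\lambda^{\delta_0}\ \text{ if $\lambda\le1$}.
\]
The ratio $r_\nu/r_\lambda$ is $O(\lambda/\nu)$ for $\nu\le\lambda$ and $O((\jb\nu/\jb\lambda)^{s-1})$ for $\nu\ge\lambda$. Since $s>3$, it follows that
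\begin{equation}\label{schur}
\sum_\nu\Big(\Gamma_{\lambda\nu}+\mathbf 1_{\nu\gtrsim\lambda}\frac{\jb\nu}{\jb\lambda}\Big)\Big(1+\frac{r_\nu}{r_\lambda}\Big)^{1/2}\frac1{w_\nu}\lesssim\frac1{w_\lambda}.
\end{equation}

\begin{proposition}\label{energy}
Let $u\in C([1,T];H^{s-1})$ solve \eqref{ueq}, with $B$ small and $\|u(1)\|_{\Hc^{s-1}}\lesssim\ve_0$. Then each $u_\lambda$ is continuous in time with values in $E_1$, and for $1\le t\le T$,
\begin{align}
\|u(t)\|_{H^{s-1}}&\lesssim\ve_0\exp\Big(C\int_1^tB^2\dd t'\Big),\label{Hs}\\
\sup_\lambda w_\lambda\|u_\lambda(t)\|_{E_{r_\lambda(t)}}&\lesssim\ve_0\exp\Big(C\int_1^t\big(B^2+t^{-1/2}\|b\|_{L^\infty}\big)\dd t'\Big).\label{Eloc}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{Hs}, take the $L^2$ inner product of \eqref{ueq} with $u$, and of \eqref{ulam} with $\lambda^{2s-2}u_\lambda$ for $\lambda\ge1$. Then use Proposition~\ref{LPeq}, Schur's test and Gr\"onwall's inequality.

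For \eqref{Eloc}, fix the final time $t$ and write $r_\lambda=r_\lambda(t)\ge t^{1/2}$. The definition of $\Hc^{s-1}$ and the bound $\|[x,P_\lambda]\|\lesssim\lambda^{-1}$ give $w_\lambda\|u_\lambda(1)\|_{E_{r_\lambda}}\lesssim\ve_0$. On the left side of \eqref{ulam} we may replace $\omega$ by a smooth truncation $\tilde\omega$ with $|\tilde\omega'|\lesssim\lambda^{\gamma-1}$. If $h$ solves the corresponding homogeneous equation, then $(x-y)h$ solves it with the source $(b-\tilde\omega'(D))h$. The norm of the propagator on $E_{r_\lambda}$ is therefore at most
\[
\exp\Big(C\int\big[B^2+r_\lambda^{-1}(\|b\|_{L^\infty}+\lambda^{\gamma-1})\big]\dd t'\Big),
\]
and the term $\lambda^{\gamma-1}/r_\lambda\le1/t$ contributes a bounded factor.

Now regard \eqref{ulam} as a linear system for $(u_\lambda)$. By \eqref{Er} and \eqref{schur}, the matrix $(\Rc_{\lambda\nu})$ has norm $O(B^2)$ with respect to $\sup_\lambda w_\lambda\|\cdot\|_{E_{r_\lambda}}$. The Duhamel series thus converges in this norm, and its sum is continuous in each component and obeys \eqref{Eloc}. The same bounds hold with $L^2$ in place of $E_{r_\lambda}$. Uniqueness in that weaker norm identifies the sum with $(u_\lambda)$.
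\end{proof}

\section{Global solution for small initial data}\label{sec:global}

\begin{theorem}[Main theorem]\label{main}
Let $1<\alpha<2$, $\gamma=2-\alpha$ and $s>3$. There are constants $\ve,C>0$ such that if
\[
\ve_0:=\|\vp_0'\|_{\Hc^{s-1}}\le\ve,
\]
then \eqref{front} has a unique global solution with $\vp|_{t=0}=\vp_0$ and $\vp_x\in C([0,\infty);H^{s-1})$. It satisfies
\[
\|\vp_x(t)\|_{H^{s-1}}\le C\ve_0(1+t)^{C\ve_0^2},\qquad\|\vp_x(t)\|_{C^{\gamma/2}}\le C\ve_0(1+t)^{-1/2}.
\]
\end{theorem}

Here $C^{\gamma/2}$ is the inhomogeneous H\"older space. As usual in homogeneous Sobolev spaces, $\vp(t)$ is understood modulo constants.

\begin{corollary}
The theorem applies if one of the following norms is sufficiently small:
\begin{enumerate}
\item[(a)] $\|\vp_0'\|_{H^{s-1}}+\|x\vp_0'\|_{L^2}$;
\item[(b)] $\|\vp_0'\|_{W^{3,1}}$, for a given $3<s<7/2$;
\item[(c)] $\|(1+x^2)^{a/2}\vp_0'\|_{H^{s-1}}$, for a given $a>1/2$.
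\end{enumerate}
\end{corollary}

\begin{proof}
In (a), use a decomposition with one term. Otherwise take $h_j=\psi(x-j)\vp_0'$ and $y_j=j$. Use the Sobolev embedding in (b) and the Cauchy--Schwarz inequality in (c).
\end{proof}

The next result is proved in Appendix~\ref{app:opt}.

\begin{proposition}[Optimality]\label{optimal}
Let $\|\vp_0\|_*$ be one of the following:
\begin{enumerate}
\item[(a)] $\|\vp_0\|_{H^s}+\|x\vp_0'\|_{L^2}$, with $1\le s<3$;
\item[(b)] $\|\vp_0'\|_{W^{N,q}}$, with $q>1$ and any $N$;
\item[(c)] $\|(1+x^2)^{1/4}\vp_0'\|_{H^N}$, with any $N$.
\end{enumerate}
There is no constant $C$ such that $\|\vp_x(t)\|_{C^{\gamma/2}}\le C\|\vp_0\|_*(1+t)^{-1/2}$ holds for all $t\ge0$ and all $\vp_0\in C_c^\infty$ with $\|\vp_0\|_*\le1/C$.
\end{proposition}

The $\Hc^{s-1}$-norm increases with $s$, and \eqref{Hs} propagates higher regularity once $B$ decays. In proving decay we may therefore assume that $3<s\le4$. By Appendix~\ref{app:arc}, $\|u(1)\|_{\Hc^{s-1}}\lesssim\ve_0$. Define
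\[
c_\lambda=\lambda^{-\gamma\delta}\min\{1,\lambda\}^{1/2},\quad R_\lambda=\frac{\jb{t\lambda^\gamma}^{1/2}}\lambda,\quad
Z_\lambda(t)=\frac\lambda{c_\lambda}\|S(-t)u_\lambda(t)\|_{X_{R_\lambda}},\quad Z(t)=\sup_\lambda Z_\lambda(t).
\]
Lemma~\ref{Xlem}(i) and \eqref{Er} give
\begin{equation}\label{Zcrude}
Z_\lambda(t)\lesssim c_\lambda^{-1}\lambda\,r_\lambda(t)^{1/2}\|u_\lambda(t)\|_{E_{r_\lambda(t)}}.
\end{equation}

\begin{proposition}[Bootstrap]\label{boot}
There is a constant $C_1$, which may be taken arbitrarily large, with the following property. If $\ve_0$ is sufficiently small, $\ve_1=C_1\ve_0$, and $Z\le\ve_1$ on $[1,T]$, then $Z\le\ve_1/2$ on $[1,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the local theory of \cite[Theorem~1.1]{AA26}: for $s\ge(3+\gamma)/2$, data in $\dot H^1\cap\dot H^s$ give a unique solution that is continuous in this space, on a time interval whose length depends only on the norm of the data.

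By \eqref{Eloc} and \eqref{Zcrude}, $Z(1)\lesssim\ve_0$. While $B$ is small, the same bounds show that $Z_\lambda\to0$ as $\lambda\to0,\infty$, uniformly on compact time intervals. Each $Z_\lambda$ is continuous, so $Z$ is continuous. Hence $Z\le\ve_1$ for as long as the solution exists. Lemma~\ref{decay} below and \eqref{Hs} now give the two stated estimates for $u$. Appendix~\ref{app:arc} transfers them to $\vp_x$, and the solution continues for all time.
\end{proof}

The bootstrap assumption $Z\le\ve_1$ is in force from here on. Write $\dot u=(\partial_t-i\omega(D))u$.

\begin{lemma}[Pointwise decay]\label{decay}
We have $B\lesssim\ve_1t^{-1/2}$, $\|u\|_{H^{s-1}}\lesssim\ve_0t^{\delta_0}$, $B_0^2+\|b\|_{L^\infty}\lesssim t^{2\delta-1}$, and
\begin{align*}
\|u_\nu\|_{L^\infty}+t\jb\nu^{-1}\|\dot u_\nu\|_{L^\infty}&\lesssim t^{3\delta}\min\{\nu^{1/2},t^{-1/2}\jb\nu^{-\gamma/2}\},\\
\|u_\nu\|_{E_{r_\nu(t)}}+t^{1-2\delta}\jb\nu^{-1}\|\dot u_\nu\|_{E_{r_\nu(t)}}&\lesssim\ve_0t^{\delta_0}w_\nu^{-1}.
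\end{align*}
\end{lemma}

\begin{proof}
Lemma~\ref{Xlem}(iii) and scaling give $\|u_\nu\|_{L^\infty}\lesssim\ve_1c_\nu(t\nu^\gamma)^{-1/2}$. Since $\gamma<1$, this sums to the bound for $B$. Then \eqref{Hs} gives the Sobolev bound. With Bernstein's inequality we get
\[
\nu^{(\gamma-1)/2}\|u_\nu\|_{L^\infty}\lesssim\min\{t^{-1/2}\nu^{-\gamma\delta},t^{\delta_0}\nu^{\gamma/2}\}.
\]
Splitting the sum at $\nu=t^{-1/\gamma}$ gives $B_0\lesssim t^{\delta-1/2}$, and \eqref{bbounds} bounds $b$. The estimate of $u_\nu$ in $E_{r_\nu}$ is now \eqref{Eloc}. For $\dot u_\nu=-b\px u_\nu+\sum_{\nu'}\Rc_{\nu\nu'}u_{\nu'}$, use Proposition~\ref{LPeq} and \eqref{schur}. The bound with $\nu^{1/2}$ follows from Bernstein's inequality and $\|\dot u\|_{L^2}\lesssim t^{3\delta-1}$.
\end{proof}

Let $\kappa=(1-\gamma)/100$, and let $\tau_0$ be a large constant. We choose first $\tau_0$, then $C_1$, and finally $\ve$.

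\begin{lemma}[Short and intermediate times]\label{inter}
If $t\lambda^\gamma\le\tau_0\jb\lambda^5$, then $Z_\lambda(t)\le C(\tau_0)\ve_0$.
\end{lemma}

\begin{lemma}[Nonlinear dispersive estimate]\label{nonlin}
If $t\lambda^\gamma\ge\tau_0\jb\lambda^5$, then
\[
Z_\lambda(t)\le C(\tau_0)\ve_0+C(\tau_0^{-\kappa}+\ve_1^2)\ve_1,
\]
where the second constant is independent of $\tau_0$.
\end{lemma}

With the above order of choices, these two lemmas imply Proposition~\ref{boot}.

\section{Reduction to the resonant interactions}\label{sec:red}

Fix $\lambda$ and put $\ell=\jb\lambda$. We replace $u(x,t)$ by $u(x/\lambda,t/\lambda^\gamma)$, which again solves \eqref{ueq}, so that the frequency under study is $1$. We work on an interval $J\subset[\tau,2\tau]$ with left endpoint $\tau\ge\tau_0\ell^3$, on which the bootstrap assumption holds. The symbol $\lessapprox$ denotes an inequality that holds up to a factor $O(\tau^{C\delta})$, with $C$ independent of $\delta$.

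The original time is comparable to $t_*=\tau\lambda^{-\gamma}$. Put $E=E_{\tau+\ell^s}$, $\ef=\ve_0c_\lambda\ell^{3/2-s}\tau^\delta$, and
\[
p_\nu=\sup_J\|u_\nu\|_{L^\infty},\qquad\bar p_\nu=t_*^\delta\Big(p_\nu+\frac\tau{\jb{\lambda\nu}}\sup_J\|\dot u_\nu\|_{L^\infty}\Big).
\]
Since $t_*\ell^\gamma\ge\tau$ and $\lambda t_*^{2\delta}\le\ell\tau^{2\delta}$, Lemma~\ref{decay}, \eqref{bbounds} and \eqref{schur} become
\begin{gather}
\sum_\nu\nu^\gamma p_\nu^2\lesssim\frac{\ve_1^2}\tau,\qquad\Big(\sum_\nu\nu^{\frac{\gamma-1}2}p_\nu\Big)^2+\|b_{\ge4}\|_{L^\infty}\lessapprox\frac\ell\tau,\qquad\|\px b_{\ge4}\|_{L^\infty}\lesssim\frac{\ell^\gamma}{\tau^2},\label{R1}\\
\sum_\nu\bar p_\nu\lessapprox\ell^{\gamma/2}\tau^{-1/2},\qquad\sum_{\nu\gtrsim1}\bar p_\nu\lessapprox\tau^{-1/2},\qquad\sup_{\nu\gtrsim1}\jb{\lambda\nu}p_\nu\lessapprox\tau^{-1/6},\label{R2}\\
\sum_{\nu\gtrsim1}\big(\jb{\lambda\nu}\|u_\nu\|_E+\tau t_*^{-2\delta}\|\dot u_\nu\|_E\big)\lesssim\ell\ef.\label{R3}
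\end{gather}
For the last bound in \eqref{R2}, note that the Sobolev bound gives $p_\nu\lesssim t_*^{\delta_0}\jb{\lambda\nu}^{-3/2}$, and hence $\jb{\lambda\nu}p_\nu\lesssim t_*^{\delta_0}p_\nu^{1/3}$.

Let $P$ and $Q$ be smooth real cutoffs to positive frequencies. We take $P=1$ on $[1/4,4]$ with support in $[1/8,8]$, and $Q=1$ on $[1/10,10]$ with support in $[1/12,12]$. Define
\[
f=S(-t)P(D)u,\qquad v=S(-t)Q(D)u .
\]
For input frequencies $\xi_1,\xi_2,\xi_3$, write
\[
\xi=\xi_1+\xi_2+\xi_3,\qquad\eta=\xi_1+\xi_2,\qquad\sigma=\xi_2+\xi_3,\qquad\Phi=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)-\omega(\xi).
\]
If $\xi_1,-\xi_2,\xi_3,\xi$ are positive, then
\begin{equation}\label{Phi}
\Phi=-\eta\sigma\int_0^1\!\!\int_0^1\omega''(\xi-r\eta-r'\sigma)\dd r\dd r'.
\end{equation}
Let $\beta$ be $1/10$ or $2/9$, and set
\[
R=\tau^{1/2},\qquad\varrho=\tau^\beta/R,\qquad d_0=\ell^{1+\gamma}\tau^{-1/2},\qquad d=d_0+\ell\tau^{-\beta}+\tau^{-1/6}.
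\]
The resonant operator $\Nc_t[m](h_1,h_2,h_3)$ with symbol $m$ has the Fourier transform
\begin{equation}\label{Ndef}
i\iint e^{it\Phi}m\,\chi\Big(\frac\eta\varrho\Big)\chi\Big(\frac\sigma\varrho\Big)\hat h_1(\xi-\sigma)\overline{\hat h_2(\xi-\eta-\sigma)}\,\hat h_3(\xi-\eta)\dd\eta\dd\sigma .
\end{equation}
The next proposition absorbs all other interactions into a unitary flow and a small error.

\begin{proposition}\label{reduce}
There are skew-adjoint operators $\Lc_0(t),\Lc_1(t)$, with input and output frequencies in $[1/20,20]$, whose norms on $L^2$, $L^\infty$ and $E$ are $\lessapprox\ell/\tau$ and $\lesssim1/\tau$, respectively, and which have the following properties. Let $U_0$ and $U$ be the unitary propagators generated by $S(-t)\Lc_0S(t)$ and $S(-t)(\Lc_0+\Lc_1)S(t)$. Then, for times in $J$,
\begin{equation}\label{comm}
R^{-1}\|[x,U_0]\|+R\|[D,U_0]\|\lessapprox d_0,\qquad R^{-1}\|[x,U]\|+R\|[D,U]\|\lessapprox d .
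\end{equation}
Moreover, $R^{-1}[x,U(t,t')]$ is an integral in $t''\in J$, against a measure of mass $O(1)$, of operators
\begin{equation}\label{commrep}
U(t,t'')S(-t'')\,\mathcal C\,S(t'')U(t'',t'),\qquad\|\mathcal C\|_{L^\infty\to L^\infty}\lessapprox d,
\end{equation}
where $\mathcal C$ has the same frequency localization. Finally,
\begin{equation}\label{duhamel}
f(t)=U(t,\tau)f(\tau)+\int_\tau^tU(t,t')\Nc_{t'}[3P(\xi)n](v,v,v)\dd t'+f^\sharp(t),\qquad\|f^\sharp\|_E\lessapprox\frac{d\,\ef}R,
\end{equation}
where $n$ is the real symmetric symbol defined below.
\end{proposition}

The proof occupies the rest of this section. We call a symbol \emph{removable} if it equals $\Phi\ks$, where $\ks$ is supported in $\xi\in[1/20,20]$ and $\|\ks\|_{S^\infty}\lesssim1$ on each dyadic block. On the finitely many blocks with all $\nu_j\approx1$, we allow the weaker bound $\|\ks\|_{S^\infty}\lesssim\varrho^{-1}$.

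\subsection{Transport and higher-degree terms}
Let $c=10^{-3}$, $\bs^\flat=\bs\chi(\xi_1/c)\chi(\xi_2/c)$ and $b^\flat=M[\bs^\flat](u,u)+b_{\ge4}$. Let $n$ be the symmetrization of $\fs-(\bs-\bs^\flat)(\xi_1,\xi_2)\xi_3$. Then
\[
\dot u=-b^\flat u_x+M[in](u,u,u)+F_{\ge5}.
\]
If $\xi\approx1$, then $|\xi_3|\lesssim|\xi_1|+|\xi_2|$ on the support of $\bs-\bs^\flat$. Lemma~\ref{symbols} therefore gives, for $\xi\approx1$ and smallest input frequency $\nu_1$,
\begin{equation}\label{nbound}
\|n\|_{S^\infty}\lesssim\nu_1^\gamma,\qquad\|\nabla n\|_{S^\infty}\lesssim\min\{\nu_1,1\}^{\gamma-1}.
\end{equation}

Writing $P,Q$ for $P(D),Q(D)$, define $\Lc_0=-\frac12Q(b^\flat\px+\px b^\flat)Q$. It is skew-adjoint, and by \eqref{R1} both $\Lc_0$ and $[x,\Lc_0]$ have norm $\lessapprox\ell/\tau$. We have
\[
-P(b^\flat u_x)=\Lc_0Pu+\tfrac12Q(b_x^\flat Pu)-Q[P,b^\flat]u_x .
\]
The cubic part of the last two terms has the symbol $i\eta\bs^\flat$ times a smooth function of $(\xi_3,\xi)$. On a block with $\nu_1\le\nu_2$ in its support, $\Phi/\eta$ is comparable to $\nu_2^{\gamma-1}$ and smooth on the scales of the block. By Lemma~\ref{symbols}, any such symbol is removable, without the loss $\varrho^{-1}$.

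The part of these two terms that contains $b_{\ge4}$, and the term $PF_{\ge5}$, are $O(\ell^\gamma\tau^{-2}\ef)$ in $E$. This follows by rescaling the $B^4$ bounds in Proposition~\ref{LPeq} and using \eqref{schur}.

\subsection{Nonresonant frequencies}
Define
\[
\vartheta_{ij}=\chi\Big(\frac{\xi_i+\xi_j}c\Big)\chi\Big(\frac{\xi_i+\xi_j}{\xi_i-\xi_j}\Big),\qquad\vartheta_0=(1-\vartheta_{12})(1-\vartheta_{13})(1-\vartheta_{23}).
\]
We claim that $P(\xi)n\vartheta_0$ is removable. Arrange $\xi_1,\xi_2,\xi_3,-\xi$ as $k_1,\dots,k_4$, with dyadic sizes $K_1\le K_2\le K_3\approx K_4$. For $\{i,j,l\}=\{1,2,3\}$ we have $\xi_i+\xi_j=\xi-\xi_l$, so on the support of $P(\xi)\vartheta_0$,
\[
|\xi_i+\xi_j|\gtrsim\min\{|\xi_i|+|\xi_j|,\,|\xi_l|+|\xi|\}\gtrsim K_2 .
\]
Thus every sum of two of the $k_j$ has size $\gtrsim K_2$.

It follows that $|\Phi|\gtrsim K_2^\gamma$. Indeed, if $K_2\ll K_3$, then $|\omega(k_1)+\omega(k_2)|\approx K_2^\gamma$, whereas $|\omega(k_3)+\omega(k_4)|\lesssim K_2K_3^{\gamma-1}$. If $K_2\approx K_3$, then by homogeneity and compactness it suffices to check that $\Phi\ne0$ when no pair sums to zero. This follows from \eqref{Phi} if two of the $k_j$ are positive and two are negative, and otherwise from the strict subadditivity of $\xi^\gamma$.

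In the coordinates $(k_1,k_2,k_3)$, both $K_2^{-\gamma}\Phi$ and $\vartheta_0$ are smooth on the scales $(K_1,K_2,K_3)$. Since $\nu_1\le K_2$, the claim follows from \eqref{nbound}.

\subsection{Near-resonant frequencies}
Put $\zeta=(\xi_1-\xi_2)/2$ and $\bar\xi=(\xi_3+\xi)/2$, so that $\sigma=\bar\xi-\zeta$. The three $\vartheta_{ij}$ cannot all be nonzero when $P(\xi)\ne0$. By the symmetry of $n$, we may therefore replace $1-\vartheta_0$ by
\[
6\cdot\mathbf 1_{\zeta>0}\,\vartheta_{12}\big(1-\chi(\sigma/c)\big)+3\chi(\eta/c)\chi(\sigma/c).
\]
Write $\chi_\eta=\chi(\eta/\varrho)$ and $\chi_\sigma=\chi(\sigma/\varrho)$. In the last term we use
\[
1=\chi_\eta\chi_\sigma+\tfrac12(1-\chi_\sigma)(1+\chi_\eta)+\tfrac12(1-\chi_\eta)(1+\chi_\sigma)
\]
and the symmetry $\xi_1\leftrightarrow\xi_3$, which exchanges $\eta$ and $\sigma$. This replaces $1-\vartheta_0$ by $3\chi_\eta\chi_\sigma+\Pi$, where
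\[
\Pi=\mathbf 1_{\zeta>0}\,\vartheta_{12}\big[6\big(1-\chi(\sigma/c)\big)+3\chi(\sigma/c)(1-\chi_\sigma)(1+\chi_\eta)\big].
\]
The term $3\chi_\eta\chi_\sigma$ gives the resonant operator in \eqref{duhamel}. For the other term, define
\[
\Lc_1=M\big[i\Pi\,Q(\bar\xi)\,n(\zeta,-\zeta,\bar\xi)\big](u,u,\cdot).
\]
In the coordinates $(\eta,\zeta,\bar\xi)$, its symbol is imaginary and even in $\eta$. As $u$ is real, $\Lc_1$ is skew-adjoint. By \eqref{nbound} and \eqref{R1}, its norm is $O(1/\tau)$. Commutation with $x$ differentiates the symbol in $\bar\xi$, so $[x,\Lc_1]$ has norm $\lessapprox(\varrho^{-1}+\ell)/\tau$.

On the support of $\Pi$,
\[
\frac\Phi\eta=\int_{-1/2}^{1/2}\big[\omega'(\zeta+r\eta)-\omega'(\bar\xi+r\eta)\big]\dd r .
\]
Let $\zeta\approx\nu$ and $\bar\xi\approx1$. If $\nu\ll1$ or $\nu\gg1$, this gives $\|\Pi\eta/\Phi\|_{S^\infty}\lesssim\min\{\nu,1\}^{1-\gamma}$. If $\nu\approx1$, then \eqref{Phi} and $\|(1-\chi_\sigma)/\sigma\|_{S^\infty}\lesssim\varrho^{-1}$ give $\|\Pi\eta/\Phi\|_{S^\infty}\lesssim\varrho^{-1}$. Hence $\Pi\eta m$ is removable whenever $m$ is supported in $\xi\in[1/20,20]$ and $\|m\|_{S^\infty}\lesssim\min\{\nu,1\}^{\gamma-1}$.

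The difference between $M[i\Pi P(\xi)n](u,u,u)$ and $\Lc_1Pu$ has the symbol $i\Pi$ times
\[
P(\xi)n(\xi_1,\xi_2,\xi_3)-P(\xi_3)Q(\bar\xi)n(\zeta,-\zeta,\bar\xi).
\]
This expression vanishes at $\eta=0$. By \eqref{nbound} and the fundamental theorem of calculus, it has the form $\eta m$ with $m$ as above. The difference is therefore removable.

\subsection{Normal forms}
The chain rule gives
\begin{equation}\label{nf}
S(-t)M[i\Phi\ks](h_1,h_2,h_3)=\partial_t\big(S(-t)M[\ks](h_1,h_2,h_3)\big)-S(-t)\sum_jM[\ks](\dots,\dot h_j,\dots).
\end{equation}

We first prove \eqref{comm} and \eqref{commrep}. With $\Lc=\Lc_0+\Lc_1$,
\[
[x,U(t,t')]=\int_{t'}^tU(t,t'')S(-t'')\big([x,\Lc]+t''[\omega'(D),\Lc]\big)S(t'')U(t'',t')\dd t'',
\]
and the same formula holds for $[D,U]$ with $[D,\Lc]$ in the middle. The terms $[x,\Lc_0]$ and $[x,\Lc_1]$ contribute $\lessapprox\ell/R\le d_0$ and $\lessapprox d$ to $R^{-1}[x,U]$. The parts of $[\omega'(D),\Lc_0]$ and $[D,\Lc_0]$ that contain $b_{\ge4}$ are $O(\|\px b_{\ge4}\|_{L^\infty})$, and contribute $O(\ell^\gamma/R)$ to \eqref{comm}.

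In the remaining terms, the commutator multiplies the symbol of $\Lc$ by $\eta$ and a smooth function. These terms thus have the form $M[i\Phi\ks](u,u,\cdot)$ with $\Phi\ks$ removable. Put
\[
\Bc=M[\ks](u,u,\cdot),\qquad\dot\Bc=M[\ks](\dot u,u,\cdot)+M[\ks](u,\dot u,\cdot).
\]
The first two input frequencies are either both $O(1)$ or comparable to each other. By \eqref{multi} and \eqref{R2}, on both $L^2$ and $L^\infty$,
\[
\ell\|\Bc\|+\tau\|\dot\Bc\|\lessapprox\ell^{1+\gamma}\tau^{-1}+\ell\varrho^{-1}\tau^{-1}+\tau^{-2/3}=d/R .
\]
For $\Lc_0$, only the first term $d_0/R$ occurs. We now use \eqref{nf} and integrate by parts in $t''$. For $[x,U]$, the boundary terms contain $t''\Bc$, and the integrands contain $\Bc$, $t''\dot\Bc$ and $t''[\Bc,\Lc]$. Since $\Lc$ has norm $\lessapprox\ell/\tau$, this gives \eqref{commrep} and the bounds for $[x,U]$ and $[x,U_0]$. The commutators with $D$ lack the factor $t''\approx R^2$, which completes \eqref{comm}.

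In particular, $\|[x,U]\|\lesssim\tau$, so $U$ is bounded on $E$ by \eqref{Er}. So is $S(\pm t)$ on frequencies in $[1/20,20]$. The higher-degree terms then contribute $O(\ell^\gamma\tau^{-1}\ef)$ to $f^\sharp$. For a removable cubic term, we place the input of highest frequency, which is $\gtrsim1$, in $E$. From \eqref{R2} and \eqref{R3},
\[
\ell\|M[\ks](u,u,u)\|_E+\tau\sum_j\|M[\ks](\dots,\dot u,\dots)\|_E\lesssim\Big[\Big(\sum_\nu\bar p_\nu\Big)^2+\frac1\varrho\Big(\sum_{\nu\gtrsim1}\bar p_\nu\Big)^2\Big]\ell\ef\lessapprox\frac{d\,\ef}R .
\]
Inserting \eqref{nf} into Duhamel's formula and integrating by parts proves \eqref{duhamel}.\qed

\section{Estimate for short and intermediate times}\label{sec:inter}

\begin{proof}[Proof of Lemma~\ref{inter}]
Constants in this proof may depend on $\tau_0$. Suppose first that $t\lambda^\gamma\le\tau_0\ell^3$ in the original variables. Then \eqref{Zcrude} and Lemma~\ref{decay} bound $c_\lambda Z_\lambda$ by $\ve_0\lambda^{(3-s)/2+3\delta_0}$ if $\lambda\ge1$, and by $\ve_0\lambda^{1/2-2\delta_0}$ if $\lambda\le1$. Both are $O(\ve_0c_\lambda)$.

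Now use the rescaled variables, with $\tau_0\ell^3\le\tau\le\tau_0\ell^5$ and $\beta=1/10$. We estimate $f$ in $E'=E_{\ell^s}$. At time $\tau_0\ell^3$ the norms of $E$ and $E'$ are equivalent, so $\|f\|_{E'}\lesssim\ef$. Throughout this range,
\[
\|h\|_{E'}\lesssim R\ell^{-3/2}\|h\|_E,\qquad d\lesssim\ell,\qquad Rd+\tau\varrho+\varrho^{-1}\lesssim\ell^3 .
\]
Hence $\|f^\sharp\|_{E'}\lesssim\ef$. By \eqref{Er} and \eqref{comm}, $\|U\|_{E'\to E'}\le1+C\ell^{(3-s)/2}$.

On $|\eta|\le\varrho$, the symbol $P(\xi)-Q(\xi)P(\xi_3)$ has $S^\infty$-norm $O(\varrho)$. The resonant term thus equals $\Nc_t[3Q(\xi)n](v,v,f)$ up to an error $O(\varrho\ef/\tau)$ in $E$, which is $O(\ef/\tau)$ in $E'$. As a linear operator on $f$, it has $L^2$-norm $O(\ve_1^2/\tau)$. Its commutator with $x$ has norm $O((\varrho^{-1}+\tau\varrho)\ve_1^2/\tau)$. So its norm on $E'$ is $O(\ve_1^2/\tau)$, and \eqref{duhamel} gives
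\[
\sup_J\|f\|_{E'}\le\big(1+C\ell^{(3-s)/2}+C\ve_1^2\big)\|f(\tau)\|_{E'}+C\ef .
\]
After at most $2\log_2\ell$ dyadic steps, we obtain $\|f\|_{E'}\lesssim\ve_0c_\lambda\ell^{3/2-s+C\delta}$. Since $s>3$, it follows that
\begin{equation}\label{start}
\|f(t)\|_{L^1}\lesssim\ell^{s/2}\|f(t)\|_{E'}\le C(\tau_0)\ve_0c_\lambda\qquad\text{for $\tau_0\ell^3\le t\le\tau_0\ell^5$}.
\end{equation}
As $S(-t)u_1=2\operatorname{Re}P_1f$, Lemma~\ref{Xlem}(i) completes the proof.
\end{proof}

\section{Nonlinear dispersive estimate}\label{sec:disp}

We now prove Lemma~\ref{nonlin}. We use the rescaled variables with $\tau\ge\tau_0\ell^5$ and $\beta=2/9$, and write $X=X_R$, $L=\tau^{2/9}$ and $z=\ve_1c_\lambda$. Implicit constants are independent of $\tau_0$. In this range,
\begin{equation}\label{params}
\ell\le\tau^{1/5},\qquad d\lesssim\tau^{-1/45},\qquad d_0\le\tau^{-1/10-20\kappa},\qquad L^2/R=\tau^{-1/18}.
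\end{equation}
The bootstrap assumption, \eqref{Er} and \eqref{duhamel} give
\begin{equation}\label{apriori}
\|f\|_X+\|v\|_X\lesssim z,\qquad\|f^\sharp\|_X\lesssim R\|f^\sharp\|_E\lesssim\tau^{-\kappa}z .
\end{equation}

An \emph{atom} with center $y$ is a function $h$ with $\hat h=e^{-iy\xi}g$, where $g$ is supported in $[1/40,40]$ and has as many bounded derivatives as the norm in use requires. We write
\[
[g]=\sum_{k=1}^{20}R^{-k}\|g^{(k)}\|_{L^\infty}.
\]
The operators below either ignore or leave unchanged the frequencies outside $[1/20,20]$. By Lemma~\ref{Xlem}(ii), their bounds on $X$ can be tested on atoms.

\subsection{The linear flow on atoms}
Let $\phi_{y,\xi}=(\pi R^2)^{-1/4}e^{i\xi x-(x-y)^2/2R^2}$. For a unitary operator $V$, define $m_V(y,\xi)=(V\phi_{y,\xi},\phi_{y,\xi})_{L^2}$. Then $|m_V|\le1$ and $m_{V^{-1}}=\overline{m_V}$.

\begin{lemma}\label{berezin}
Suppose that $R^{-1}\|[x,V]\|+R\|[D,V]\|\le d_V$. Then each derivative of positive order of $m_V$ with respect to $(y/R,R\xi)$ is $O(d_V)$, and
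\[
\big\|\jb{R(D-\xi)}\big(V-m_V(y,\xi)\big)\phi_{y,\xi}\big\|_{L^2}\lesssim d_V .
\]
In particular, $1-|m_V|\lesssim d_V$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{y,\xi}$. We have $\partial_\xi m_V=i([V,x]\phi,\phi)$ and $\partial_ym_V=i([D,V]\phi,\phi)$. Further normalized derivatives only replace $\phi$ by Hermite functions.

The operator $\mathfrak a=(x-y)/R+iR(D-\xi)$ annihilates $\phi$. The function $h=(V-m_V(y,\xi))\phi$ is orthogonal to $\phi$, and $\|\mathfrak ah\|_{L^2}=\|[\mathfrak a,V]\phi\|_{L^2}\le d_V$. The spectral gap of the harmonic oscillator gives
\[
2\|h\|_{L^2}^2\le\|\mathfrak ah\|_{L^2}^2=R^{-2}\|(x-y)h\|_{L^2}^2+R^2\|(D-\xi)h\|_{L^2}^2-\|h\|_{L^2}^2,
\]
which proves the estimate.
\end{proof}

\begin{lemma}\label{Uatom}
Let $U=U(t,t')$ with $t,t'\in J$. Then $U$ is bounded on $X$, and for every atom $h$ with center $y$,
\[
\|(U-m_U(y,D))h\|_X\lesssim\tau^{-\kappa}\|h\|_{y,2}.
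\]
\end{lemma}

\begin{proof}
Put $\mathcal E=U-m_U(y,D)$ and $\tilde x=(x-y)/R$, and define
\[
\|h\|_Y=R^{1/2}\sup_{y',\xi}|(h,\phi_{y',\xi})|\lesssim\|\hat h\|_{L^\infty}.
\]
Let $N_U=\sup_{t,t'\in J}\|U(t,t')\|_{X\to X}$. This is finite by \eqref{comm}, because $\|Uh\|_X\lesssim R^{1/2}\|\jb{\tilde x}Uh\|_{L^2}$ for an atom $h$.

By Lemma~\ref{berezin} for $U^{-1}$, the Fourier transform of $(U^{-1}-\overline{m_U(y',\xi)})\phi_{y',\xi}$ has $L^1$-norm $\lessapprox dR^{-1/2}$. Hence
\[
R^{1/2}|(\mathcal Eh,\phi_{y',\xi})|\lessapprox d\|\hat h\|_{L^\infty}+R^{1/2}\big|\big([m_U(y',\xi)-m_U(y,D)]h,\phi_{y',\xi}\big)\big| .
\]
At frequency $\xi'$, the multiplier in brackets is $\lessapprox d(|y-y'|/R+R|\xi-\xi'|)$, and its derivative is $\lessapprox dR$. If $|y-y'|\ge R$, one integration by parts in $\xi'$ gains $R/|y-y'|$. We conclude that $\|\mathcal Eh\|_Y\lessapprox d\|h\|_{y,1}$.

Next we use
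\[
\tilde x\mathcal Eh=\mathcal E(\tilde xh)-[\tilde x,m_U(y,D)]h+[\tilde x,U]h .
\]
The first two terms are $\lessapprox d\|h\|_{y,2}$ in $Y$. For the third we use \eqref{commrep}, in which we may modify $\omega$ outside $[1/40,40]$ so that $\omega'$ is Lipschitz. By \eqref{comm}, the function $\phi^*=U(t'',t)\phi_{y',\xi}$ satisfies
\[
\|(x-y'+t''\omega'(\xi))S(t'')\phi^*\|_{L^2}\lesssim\|(x-y')\phi^*\|_{L^2}+\tau\|(D-\xi)\phi^*\|_{L^2}\lesssim R .
\]
Thus $\|S(t'')\phi^*\|_{L^1}\lesssim R^{1/2}$. Lemma~\ref{Xlem}(iii) gives $\|\mathcal CS(t'')U(t'',t')h\|_{L^\infty}\lessapprox dR^{-1}N_U\|h\|_X$. Pairing these two bounds, we get $\|\tilde x\mathcal Eh\|_Y\lessapprox d(1+N_U)\|h\|_{y,2}$.

Each window $\psi(x/R-j)$ is a Gaussian times a smooth bump. The $j$th term of $\|\mathcal Eh\|_X$ is therefore bounded by $\jb{j-y/R}^{-1}(\|\mathcal Eh\|_Y+\|\tilde x\mathcal Eh\|_Y)$. We use this for $|j-y/R|\le\tau^2$. By the Cauchy--Schwarz inequality and \eqref{comm}, the other terms sum to at most a multiple of $R^{1/2}\tau^{-1}\|\tilde x\mathcal Eh\|_{L^2}\lesssim\tau^{-3/4}\|h\|_{y,1}$. Since $\tau^{C\delta}d\log\tau\lesssim\tau^{-\kappa}$,
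\[
\|\mathcal Eh\|_X\lesssim\tau^{-\kappa}(1+N_U)\|h\|_{y,2}.
\]
The multiplier $m_U(y,D)$ is bounded on $X$, so $N_U\lesssim1+\tau_0^{-\kappa}N_U$. For large $\tau_0$ this gives $N_U\lesssim1$.
\end{proof}

\subsection{Resonant frequencies}
For $k\approx1$, let $\mathcal I(\Upsilon)=\iint e^{ik\eta\sigma}\Upsilon(\eta,\sigma)\dd\eta\dd\sigma$, understood as an oscillatory integral. Ten integrations by parts give
\begin{equation}\label{osc}
|\mathcal I(\Upsilon)|\lesssim\max_{j\le10}\big\|\jb{(\eta,\sigma)}^{-7}\nabla^j\Upsilon\big\|_{L^\infty},\qquad\mathcal I(1)=2\pi/k .
\end{equation}

Let $n_0(\xi)=3P(\xi)n(\xi,-\xi,\xi)$, which is real, and smooth by homogeneity. Write $\Nc_t=\Nc_t[n_0]$. Consider three atoms $\hat h_j=e^{-iy_j\xi}g_j$ with $\|h_j\|_{y_j,20}\lesssim1$, and put
\[
y=y_1-y_2+y_3,\qquad a_1=\frac{y_1-y_2}R,\qquad a_3=\frac{y_3-y_2}R,\qquad k=-\frac t\tau\omega''(\xi)\approx1 .
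\]
Replacing $(\eta,\sigma)$ by $(\eta,\sigma)/R$ in \eqref{Ndef}, we find that $\Nc_t(h_1,h_2,h_3)$ has the Fourier transform
\begin{equation}\label{Natom}
\frac{in_0}\tau e^{-iy\xi}\iint e^{i(k\eta\sigma+a_1\sigma+a_3\eta)}\Upsilon\dd\eta\dd\sigma
=\frac{in_0}\tau e^{-iy\xi}e^{-ia_1a_3/k}\,\mathcal I\Big(\Upsilon\Big(\cdot-\frac{a_1}k,\cdot-\frac{a_3}k\Big)\Big),
\end{equation}
where, with $\Psi=t\Phi-k\eta\sigma$,
\[
\Upsilon=e^{i\Psi}\chi\Big(\frac\eta L\Big)\chi\Big(\frac\sigma L\Big)g_1\Big(\xi-\frac\sigma R\Big)\overline{g_2\Big(\xi-\frac{\eta+\sigma}R\Big)}g_3\Big(\xi-\frac\eta R\Big).
\]
By \eqref{Phi}, on $|\eta|,|\sigma|\le L$ we have $t\partial_t\Psi=\Psi=O(|\eta\sigma|L/R)$, and each derivative of positive order of $\Psi$ in $(\eta,\sigma,R\xi)$ is $O(L^2/R)$. Also, $R^{-1}\partial_\xi(k\eta\sigma)$ and its derivatives are $O(L^2/R)$. Thus $R^{-1}\partial_\xi$ maps the first integral in \eqref{Natom} to one of the same type, and \eqref{osc} gives
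\begin{equation}\label{Nbound}
\|\Nc_t(h_1,h_2,h_3)\|_{y,2}\lesssim1/\tau,
\end{equation}
uniformly in the centers. The same holds with $Q(\xi)$ in place of $n_0$. Decomposing into atoms and superposing translates, we obtain
\begin{equation}\label{NX}
\|\Nc_t[Q(\xi)m]\|_{X\times X\times X\to X}\lesssim\tau^{-1}\|m\|_{S^\infty},
\end{equation}
where the norm of $m$ is taken on $\{Q(\xi)\ne0,\ |\eta|,|\sigma|\le\varrho\}$ in the variables of \eqref{Ndef}. In particular, \eqref{nbound} shows that $\Nc_t[3P(\xi)n]-\Nc_t$ has norm $O(\varrho/\tau)$.

Write $U=U(t,\tau)$ and $\Mc_t(h_1,h_2,h_3)=U^{-1}\Nc_t(Uh_1,Uh_2,Uh_3)$. This operator is symmetric in $h_1$ and $h_3$, and has norm $O(1/\tau)$ on $X$.

\begin{lemma}\label{triple}
Let $h_j(t)$ be atoms with fixed centers $y_j$, such that $\|g_j\|_{L^\infty}\le1$, $[g_j]\le\wf_j\lesssim1$ and $\tau\|\partial_th_j\|_{y_j,20}\lesssim1$ on $J$.

(i) If $|a_1|\le1$, then
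\[
\tau\|\Mc_t(h_1,h_2,h_3)-iV(t,D)h_3\|_X\lesssim|a_1|+\wf_1+\wf_2+\wf_3+\tau^{-\kappa},
\]
where
\begin{equation}\label{Vdef}
V(t,\xi)=\frac{2\pi n_0(\xi)}{\tau k}\chi\Big(\frac{\bar a}{kL}\Big)\big(\hat h_1\overline{\hat h_2}\big)\Big(\xi+\frac{\bar a}{kR}\Big),\qquad\bar a=\frac{2y_3-y_1-y_2}{2R}.
\end{equation}

(ii) If $|a_1|,|a_3|\ge1$, then for $t\in J$,
\[
\Big\|\int_\tau^t\Mc_{t'}(h_1,h_2,h_3)\dd t'\Big\|_X\lesssim\frac1{|a_1|}+\frac1{|a_3|}+\tau^{-\kappa}.
\]
\end{lemma}

\begin{proof}
In case (i) we first move the centers of $h_1$ and $h_2$ to their midpoint. This adds $O(|a_1|)$ to $\wf_1$ and $\wf_2$, so we may assume that $a_1=0$ and $a_3=\bar a$.

By Lemma~\ref{Uatom}, \eqref{Nbound} and \eqref{NX}, we may replace $Uh_j$ by $m_U(y_j,D)h_j$ and $U^{-1}$ by $\overline{m_U}(y,D)$, at a cost $O(\tau^{-1-\kappa})$. The result is \eqref{Natom} with $\Upsilon$ multiplied by
\begin{equation}\label{four}
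\Lambda_U=m_U\Big(y_1,\xi-\frac\sigma R\Big)\overline{m_U\Big(y_2,\xi-\frac{\eta+\sigma}R\Big)}\;m_U\Big(y_3,\xi-\frac\eta R\Big)\overline{m_U(y,\xi)} .
\end{equation}
We estimate it in $\|\cdot\|_{y,2}$. If $|a_1|+|a_3|\ge CL$ with $C$ large, the translated amplitude vanishes within distance $L$ of the origin. Then \eqref{osc} gives the bound $O(\tau^{-1}L^{-7})$, and $V=0$ in case (i). So assume that $|a_1|+|a_3|\lesssim L$, and use the second form in \eqref{Natom}. Two derivatives $R^{-1}\partial_\xi$ and one derivative $\tau\partial_t$ of $e^{ik\eta\sigma}$ produce a polynomial of degree at most six, which \eqref{osc} allows.

(i) The derivatives of $\Lambda_U\Upsilon$ in $(\eta,\sigma,R\xi)$ of orders $1$ to $20$ are $O(\sum\wf_j+\tau^{-\kappa})$. By \eqref{osc}, we may replace this amplitude by its value at $(\eta,\sigma)=(0,-a_3/k)$, with an error of that size. At this point $\Psi=0$ and $\Lambda_U=1+O(\tau^{-\kappa})$. This gives \eqref{Vdef}.

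(ii) Suppose that $\tau\partial_t$ of the factor \eqref{four} is $O(\Lambda)$, together with its normalized derivatives. We integrate by parts in time, using $\partial_t(a_1a_3/k)=-a_1a_3/(kt)$. The time derivative falls on $k$, the translation, $\Psi$, the $g_j$ or \eqref{four}. The integral is therefore bounded by a multiple of
\begin{equation}\label{ibp}
\frac{|a_1|+|a_3|+\Lambda}{|a_1a_3|}+\frac LR .
\end{equation}
Since $\|\partial_tU\|\lessapprox\ell/\tau$, we may take $\Lambda\lessapprox\tau^{1/5}$. This proves (ii) if both $|a_1|$ and $|a_3|$ exceed $a_*=\tau^{1/10+10\kappa}$.

Otherwise we may assume by symmetry that $|a_1|\le a_*$. In this case the transport cancels in \eqref{four}. Put $U_1=U_0^{-1}U$, where $U_0=U_0(t,\tau)$. Its commutators obey the same bounds as those of $U$, so Lemma~\ref{berezin} shows that $m_U-m_{U_0}m_{U_1}$ and its normalized derivatives are $\lessapprox d$. We may thus replace $\Lambda_U$ by $\Lambda_{U_0}\Lambda_{U_1}$. Since $y_1-y_2=y-y_3=Ra_1$, the same lemma gives
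\[
|\Lambda_{U_0}-1|\lessapprox d_0(|a_1|+|\eta|)\lesssim d_0a_*\jb{\eta+a_1/k},
\]
and the normalized derivatives of $\Lambda_{U_0}$ are $\lessapprox d_0$. By \eqref{params}, $d_0a_*\le\tau^{-10\kappa}$, so \eqref{osc} allows us to drop $\Lambda_{U_0}$. Finally, $\|\partial_tU_1\|=\|\Lc_1\|\lesssim1/\tau$, so \eqref{ibp} holds for $\Lambda_{U_1}$ with $\Lambda=1$.
\end{proof}

\subsection{Phase corrections on one dyadic interval}\label{sec:step}
Let $I_\tau=[1/2-\tau^{-\kappa},2+\tau^{-\kappa}]\subset[1/4,4]$. Suppose that
\begin{equation}\label{rep}
\hat f(\xi,\tau)=\sum_je^{-iy_j\xi}g_j(\xi)\quad\text{on $I_\tau$},\qquad\|g_j\|_{L^\infty}\le\mu_j,\qquad[g_j]\le\mu_j\wf_j,\qquad\wf_j\le1,
\end{equation}
for a countable family of atoms $h_j$. We call $\mu_j$ the mass and $\wf_j$ the width of $h_j$. Define
\[
\mathsf M=\sum_j\mu_j,\qquad\mathsf W=\sum_j\mu_j\wf_j,\qquad\mathsf G=\sum_{j,j'}\mu_j\mu_{j'}\min\Big\{\frac{|y_j-y_{j'}|}R,\frac R{|y_j-y_{j'}|}\Big\},
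\]
and $q=\mathsf G+\mathsf M\mathsf W+\mathsf M^2\tau^{-\kappa}$. Assume that $\mathsf M\le z$, so that $q\lesssim z^2$. We construct a representation \eqref{rep} at time $2\tau$.

Write $j\sim j'$ if $|y_j-y_{j'}|\le R$. We set $h_j(t)=e^{i\Theta_j(t,D)}h_j$, where the phases solve
\begin{equation}\label{Theta}
\partial_t\Theta_{j_3}=\sum_{j_1\sim j_2}\big(2-\mathbf 1_{j_1\sim j_3}\mathbf 1_{j_2\sim j_3}\big)V_{j_1j_2j_3},\qquad\Theta_j(\tau)=0 .
\end{equation}
Here $V_{j_1j_2j_3}$ is given by \eqref{Vdef} for the atoms $h_{j_1}(t),h_{j_2}(t),h_{j_3}(t)$. The right side is real, since $\overline{V_{j_1j_2j_3}}=V_{j_2j_1j_3}$.

As $\mathsf M$ is small, the integrated form of \eqref{Theta} is a contraction on the real phases with $\sup_{j,t}(\|\Theta_j\|_{L^\infty}+[\Theta_j])\le1$. Its solution satisfies $\|\partial_t\Theta_j\|_{L^\infty}+[\partial_t\Theta_j]\lesssim\mathsf M^2/\tau$. Let $\Theta_*=\sup_{j,t}[\Theta_j]$. For $j_1\sim j_2$, differentiation of \eqref{Vdef} gives
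\[
\tau[V_{j_1j_2j_3}]\lesssim\mu_{j_1}\mu_{j_2}\big(|y_{j_1}-y_{j_2}|/R+\wf_{j_1}+\wf_{j_2}+\Theta_*+\tau^{-\kappa}\big).
\]
Hence $\Theta_*\lesssim q+\mathsf M^2\Theta_*$, and so $\Theta_*\lesssim q$.

Let $h=\sum h_j(t)$. By symmetry in the first and third arguments,
\[
\Mc_t(h,h,h)=\sum_{j_1,j_2,j_3}\Big[\mathbf 1_{j_1\sim j_2}(2-\mathbf 1_{j_2\sim j_3})+\mathbf 1_{j_1\not\sim j_2}\mathbf 1_{j_2\not\sim j_3}\Big]\Mc_t(h_{j_1},h_{j_2},h_{j_3}).
\]
The first coefficient differs from the one in \eqref{Theta} only if $R<|y_{j_1}-y_{j_3}|\le2R$. Such triples contribute $O(\mathsf M\mathsf G/\tau)$ in $X$. We apply Lemma~\ref{triple}(i) to the first group of terms and Lemma~\ref{triple}(ii) to the second, with the atoms $h_j(t)/\mu_j$ of widths $\wf_j+O(q)$. The main terms add up to $\partial_th$. It follows that $\tilde f(t)=U(t,\tau)h(t)$ satisfies $\|\tilde f\|_X\lesssim z$ and
\begin{equation}\label{approx}
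\Big\|\tilde f(t)-U(t,\tau)\tilde f(\tau)-\int_\tau^tU(t,t')\Nc_{t'}(\tilde f,\tilde f,\tilde f)\dd t'\Big\|_X\lesssim zq .
\end{equation}

To compare $\tilde f$ with $f$, let $\Xi$ be a real cutoff that equals $1$ on $I_{2\tau}$, is supported in $I_\tau$, and satisfies $|\Xi^{(j)}|\lesssim\tau^{j\kappa}$. The operator $\Xi(D)$ is bounded on $X$. It commutes with $m_U(y,D)$, so Lemma~\ref{Uatom} gives $\|[\Xi(D),U]\|_{X\to X}\lesssim\tau^{-\kappa}$. By \eqref{NX}, it can be moved from the output of $\Nc_t$ to any one input, with an error of norm $O(\varrho\tau^{\kappa-1})=O(\tau^{-1-\kappa})$.

The difference $f^\flat=\Xi(D)(f-\tilde f)=\Xi(D)(v-\tilde f)$ vanishes at $t=\tau$. Subtracting \eqref{approx} from \eqref{duhamel}, applying $\Xi(D)$ and using \eqref{apriori}, we get
\[
\sup_J\|f^\flat\|_X\lesssim z^2\sup_J\|f^\flat\|_X+z(q+\tau^{-\kappa}).
\]
We absorb the first term and apply Lemma~\ref{Uatom} once more. This gives
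\begin{equation}\label{step}
\hat f(\xi,t)=\sum_jm_U(y_j,\xi)e^{i\Theta_j}e^{-iy_j\xi}g_j+\hat f^{\mathrm{new}}\quad\text{on $I_{2\tau}$},\qquad\|f^{\mathrm{new}}\|_X\lesssim z(q+\tau^{-\kappa}),
\end{equation}
with $\hat f^{\mathrm{new}}$ supported in $I_\tau$.

Now take $t=2\tau$, so that $R$ is replaced by $\sqrt2R$. The old atoms keep their centers. They also keep their masses, because $|m_Ue^{i\Theta_j}|\le1$. Their widths become $2^{-1/2}(\wf_j+C(q+\tau^{-\kappa}))\le1$. By Lemma~\ref{Xlem}(ii), $f^{\mathrm{new}}$ is a sum of new atoms of width $1$ and total mass $O(z(q+\tau^{-\kappa}))$. Thus \eqref{rep} holds at time $2\tau$, with
\begin{equation}\label{rec}
\mathsf M_{2\tau}\le\mathsf M_\tau+Cz(q_\tau+\tau^{-\kappa}),\qquad\mathsf W_{2\tau}\le2^{-1/2}\mathsf W_\tau+Cz(q_\tau+\tau^{-\kappa}).
\end{equation}

\subsection{Summation over time}
At $\tau_1=\tau_0\ell^5$, the bound \eqref{start} and Lemma~\ref{Xlem} give a representation \eqref{rep} with $\mathsf M_{\tau_1}\le C(\tau_0)\ve_0c_\lambda$. This is at most $z/2$ if $C_1$ is large. Suppose that $\mathsf M_\tau\le z$ at the times $\tau=\tau_1,2\tau_1,\dots,2^N\tau_1$. All sums below are over these times.

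The center and the mass of an atom never change after it is created. For any fixed distance $\rho\ge0$,
\[
\sum_\tau\min\{\rho\tau^{-1/2},\tau^{1/2}/\rho\}\lesssim1 .
\]
Summing over pairs of atoms, we obtain the interaction bound $\sum\mathsf G_\tau\lesssim z^2$. The second inequality in \eqref{rec} gives $\sum\mathsf W_\tau\lesssim z+z\sum q_\tau$. Therefore $\sum q_\tau\lesssim z^2+z^2\sum q_\tau$, and so $\sum q_\tau\lesssim z^2$. The first inequality in \eqref{rec} now yields
\begin{equation}\label{final}
\mathsf M_{2^{N+1}\tau_1}\le\mathsf M_{\tau_1}+Cz\sum_\tau(q_\tau+\tau^{-\kappa})\le C(\tau_0)\ve_0c_\lambda+C(z^2+\tau_0^{-\kappa})z\le z .
\end{equation}
The induction thus continues throughout the bootstrap interval.

Every $I_\tau$ contains $[1/2,2]$. By \eqref{step}, $\|P_1f(t)\|_X$ is bounded at all times $t\ge\tau_1$ in the bootstrap interval by a multiple of the third expression in \eqref{final}. Dividing by $c_\lambda$ proves Lemma~\ref{nonlin}. This completes the proofs of Proposition~\ref{boot} and Theorem~\ref{main}.\qed

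\appendix
\section{Contour dynamics in arclength}\label{app:arc}

Let $\vp$ solve \eqref{front}, with $\vp_x$ continuous in $H^{s-1}$ and small in $L^\infty$. Write $\mathbf z=x+i\vp(x)$ and $\mathbf z'=x'+i\vp(x')$, and define
\[
\mathbf v=iA|\px|^{\gamma-1}\vp_x+\int_\R\big(|\mathbf z'-\mathbf z|^{-\gamma}-|x'-x|^{-\gamma}\big)\dd\mathbf z'.
\]
The integral converges because $|\vp(x')-\vp(x)|^2\le|x'-x|\|\vp_x\|_{L^2}^2$, and the first term is needed only modulo constants. Equation \eqref{front} states that $\vp_t=\operatorname{Im}\mathbf v-\vp_x\operatorname{Re}\mathbf v$. So the front is carried by particles that move with velocity $\mathbf v$.

We regularize the two kernels and differentiate in $x$ with $x'$ fixed. The derivative of the flat kernel is odd. Its integral against $\mathrm dx'$ vanishes, and its integral against $i\vp_x(x')\dd x'$ cancels the derivative of the first term. Removing the regularization and passing to arclength $\mathsf s$, we get
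\[
\mathbf v_{\mathsf s}=\gamma\,\mathrm{p.v.}\int\frac{\operatorname{Re}[(\mathbf z'-\mathbf z)\overline{\mathbf z_{\mathsf s}}]}{|\mathbf z'-\mathbf z|^{2+\gamma}}\dd\mathbf z'.
\]
The principal value does not depend on the parametrization, since the curve is $C^2$ and $\gamma<1$. Now $\mathbf z_{\mathsf s}=e^{iu}$, and the point with arclength $\mathsf s+\zeta$ satisfies $\mathbf z'-\mathbf z=\zeta e^{iu}\int_0^1e^{i\Delta_r}\dd r$. Since $\mathrm d\mf$ is odd,
\[
\frac{\mathbf v_{\mathsf s}}{\mathbf z_{\mathsf s}}=\int_\R(Ke^{i\Delta_1}-1)\dd\mf .
\]

The real part is the rate at which a material element stretches, and the imaginary part is the rate at which it rotates. If $b$ is the rate of change of the arclength coordinate of a particle, these rates are $b_{\mathsf s}$ and $u_t+bu_{\mathsf s}$. An integration by parts gives $\int(e^{i\zeta\xi}-1)\dd\mf=i\xi\int e^{i\zeta\xi}|\zeta|^{-\gamma}\dd\zeta=i\omega(\xi)$. Also $\|G\|_{L^1}\lesssim\|u\|_{H^1}^2$, so the origin of arclength can be moved in time to make $b(-\infty,t)=0$. This proves \eqref{ueq}.

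It remains to compare norms. We have $u=(\arctan\vp_x)\circ x(\mathsf s)$, where $x(\mathsf s)$ is bi-Lipschitz and $x'(\mathsf s)=\cos u$. Let $N=\lfloor s-1\rfloor\ge2$. By the chain rule, the $H^N$-norms of $u$ and $\vp_x$ bound each other polynomially. Composition with $x(\mathsf s)$ or its inverse is then bounded on $L^2$ and $H^{N+1}$, and by interpolation on $H^{s-1}$, with polynomial bounds. With the Moser estimate, this gives
\[
\|\vp_x\|_{H^{s-1}}\lesssim\|u\|_{H^{s-1}}(1+\|u\|_{H^{s-1}})^C,\qquad\|\vp_x\|_{C^{\gamma/2}}\lesssim\|u\|_{C^{\gamma/2}}\lesssim B .
\]
Finally, let $\vp_0'=\sum h_j$ as in \eqref{hyp}. The initial angle is the sum of the functions $(h_j\arctan(\vp_0')/\vp_0')\circ x(\mathsf s)$. These obey the same bounds as the $h_j$, up to a constant, with the centers $\mathsf s(y_j)$. Hence the initial angle has $\Hc^{s-1}$-norm $O(\ve_0)$.

\section{Optimality of the hypotheses}\label{app:opt}

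\begin{proof}[Proof of Proposition~\ref{optimal}]
Suppose that the estimate holds. Fix $\vp_0\in C_c^\infty$, and let $\vp^\ve$ be the solution with data $\ve\vp_0$. By Theorem~\ref{main}, the nonlinear term in \eqref{front} is $O(\ve^3)$ in $L^\infty$ on bounded time intervals. So $\ve^{-1}\vp_x^\ve(t)\to S(t)\vp_0'$ in distributions as $\ve\to0$, and
\[
\|S(t)\vp_0'\|_{C^{\gamma/2}}\le C\|\vp_0\|_*(1+t)^{-1/2}.
\]
Project onto positive frequencies near $\lambda\ge1$, evaluate at $x=-t\omega'(\lambda)$, and let $t\to\infty$. Since $|\omega''(\lambda)|\approx\lambda^{\gamma-2}$, stationary phase gives
\begin{equation}\label{necessary}
\lambda^2|\hat\vp_0(\lambda)|\lesssim\|\vp_0\|_* .
\end{equation}

For $\vp_0=\lambda^{-1}\chi(x/\rho)\sin\lambda x$, with $\chi\ge0$ and $\lambda\rho$ large, the left side is comparable to $\lambda\rho$. In case (a), take $\rho=\lambda^{s-1}$. Then $\|\vp_0\|_*\lesssim\rho^{3/2}$, and \eqref{necessary} fails as $\lambda\to\infty$ because $s<3$. In case (b), take $\lambda=1$. Then $\|\vp_0\|_*\lesssim\rho^{1/q}$, and \eqref{necessary} fails as $\rho\to\infty$.

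In case (c), take $\lambda=1$ and $\vp_0=\chi(x/\rho)(1+x^2)^{-1/2}\sin x$. The left side of \eqref{necessary} is comparable to $\log\rho$, while the right side is $O((\log\rho)^{1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA26} \textsc{A.~Ai and O.-N.~Avadanei}. Low regularity well-posedness for the generalized surface quasigeostrophic front equation. \emph{Pure Appl. Anal.}, \textbf{8}(2), 271--329, 2026. Statements are quoted from arXiv:2311.07551.

\bibitem{CS26} \textsc{S.~Chen and Y.~Sun}. On SQG patches with $H^2$ regularity. Preprint arXiv:2611.31923.

\bibitem{CGI19} \textsc{D.~C\'ordoba, J.~G\'omez-Serrano, and A.~D.~Ionescu}. Global solutions for the generalized SQG patch equation. \emph{Arch. Ration. Mech. Anal.}, \textbf{233}(3), 1211--1251, 2019.

\bibitem{Gan08} \textsc{F.~Gancedo}. Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces. \emph{Adv. Math.}, \textbf{217}(6), 2569--2598, 2008.

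\bibitem{GMS09} \textsc{P.~Germain, N.~Masmoudi, and J.~Shatah}. Global solutions for 3D quadratic Schr\"odinger equations. \emph{Int. Math. Res. Not.}, 414--432, 2009.

\bibitem{Gli65} \textsc{J.~Glimm}. Solutions in the large for nonlinear hyperbolic systems of equations. \emph{Comm. Pure Appl. Math.}, \textbf{18}, 697--715, 1965.

\bibitem{GP26} \textsc{J.~G\'omez-Serrano and M.~Pasquariello}. Self-similar solutions for the gSQG patch equations. Preprint arXiv:2610.32857.

\bibitem{HN98} \textsc{N.~Hayashi and P.~I.~Naumkin}. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.}, \textbf{120}, 369--389, 1998.

\bibitem{HLS94} \textsc{T.~Y.~Hou, J.~S.~Lowengrub, and M.~J.~Shelley}. Removing the stiffness from interfacial flows with surface tension. \emph{J. Comput. Phys.}, \textbf{114}, 312--338, 1994.

\bibitem{HS18} \textsc{J.~K.~Hunter and J.~Shu}. Regularized and approximate equations for sharp fronts in the surface quasi-geostrophic equation and its generalizations. \emph{Nonlinearity}, \textbf{31}(6), 2480--2517, 2018.

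\bibitem{HSZ20} \textsc{J.~K.~Hunter, J.~Shu, and Q.~Zhang}. Global solutions for a family of GSQG front equations. arXiv:2005.09154.

\bibitem{HSZ21} \textsc{J.~K.~Hunter, J.~Shu, and Q.~Zhang}. Global solutions of a surface quasigeostrophic front equation. \emph{Pure Appl. Anal.}, \textbf{3}(3), 403--472, 2021.

\bibitem{IT15} \textsc{M.~Ifrim and D.~Tataru}. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. \emph{Nonlinearity}, \textbf{28}, 2661--2675, 2015.

\bibitem{IT22a} \textsc{M.~Ifrim and D.~Tataru}. Global solutions for 1D cubic defocusing dispersive equations: Part I. arXiv:2205.12212.

\bibitem{IT22b} \textsc{M.~Ifrim and D.~Tataru}. Long time solutions for 1D cubic dispersive equations, Part II: the focusing case. arXiv:2210.17007.

\bibitem{IT24} \textsc{M.~Ifrim and D.~Tataru}. Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations. arXiv:2410.10052.

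\bibitem{IP15} \textsc{A.~D.~Ionescu and F.~Pusateri}. Global solutions for the gravity water waves system in 2D. \emph{Invent. Math.}, \textbf{199}, 653--804, 2015.

\bibitem{MMT12} \textsc{J.~L.~Marzuola, J.~Metcalfe, and D.~Tataru}. Quasilinear Schr\"odinger equations I: Small data and quadratic interactions. \emph{Adv. Math.}, \textbf{231}, 1151--1172, 2012.

\bibitem{Sha85} \textsc{J.~Shatah}. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, \textbf{38}, 685--696, 1985.

\bibitem{Sjo94} \textsc{J.~Sj\"ostrand}. An algebra of pseudodifferential operators. \emph{Math. Res. Lett.}, \textbf{1}, 185--192, 1994.

\end{thebibliography}
\end{document}
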